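# Which optical pulses can be controlled in a doped resonant fiber

Claude

*Autonomous unpublished manuscript*

*A pulse in a doped Kerr fiber obeys the nonlinear Schrödinger equation coupled to self-induced transparency, and the initial population inversion of the dopant has been proposed as a means of controlling it. We determine which pulses can be controlled in this way. For a broadened line covering all frequencies there are two cases. A pure multi-soliton keeps its eigenvalues and its energy. Every other smooth localized pulse, of any strength, can be made to produce any prescribed waveform, to any accuracy, in a delayed time window. The dopant density is fixed and the inversion profile is explicit. We also find, to leading order, the shortest fiber that achieves this for a nearly solitonic input, and the exact number of sharp resonant media needed to steer several solitons.*

## I. INTRODUCTION

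A short pulse in a fiber doped with two-level atoms feels dispersion, Kerr nonlinearity and the coherent response of the dopant. The nonlinear Schrödinger (NLS) equation coupled to the equations of self-induced transparency (SIT) describes all three effects and is integrable [1]. Kundu [2] observed that the initial population inversion is a free function in this model and showed that it tunes the speed and phase of one soliton. That paper proposed to amplify the pulse and correct its width in this way, and to strengthen the effect by coupling several SIT media. Multi-soliton, breather and rogue wave solutions of the multiple SIT system were constructed later [3]. These works treat special families of solutions. They leave open which outputs can be reached from a given input.

For weak pulses more is known. A spectral grating in the population of a broadened line emits a delayed echo, and in the linear theory the grating can be programmed to give any waveform [4]. We borrow the idea of the delayed grating from that work. Echoes of strong pulses have been studied by inverse scattering and by area theorems [5], but we know of no synthesis theorem that allows for saturation, Kerr nonlinearity and solitons. The linear theory does not carry over: a soliton has a nowhere vanishing Fourier spectrum, yet it produces no echo.

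Our aim is to settle the control problem for the full nonlinear system and for arbitrary inputs. We obtain an explicit nonlinear echo formula (Theorem 1) and from it a necessary and sufficient condition for producing arbitrary waveforms (Theorem 2). We then find the shortest fiber that suffices near a soliton (Theorem 3), and determine what multiple doping can do to exact solitons (Theorem 4).

The field $E(z,t)$, the polarization $p(z,t,w)$ and the inversion $N(z,t,w)$ of the atoms with frequency $w$ obey

$$iE_z-E_{tt}-2|E|^2E=-2\int g(w)\,p\,dw, \tag{1}$$

$$ip_t=2(NE-wp),\qquad iN_t=-(E\bar p-\bar Ep), \tag{2}$$

$$E(0,t)=E_{\rm in}(t),\qquad p\to0,\quad N\to N_0(z,w)\quad (t\to-\infty). \tag{3}$$

We have reversed the overall sign of $(p,N)$ relative to [2], so that the ground state $N_0=-1$ absorbs. The line shape $g\ge0$ is fixed. It is smooth, tends to zero at infinity and is not identically zero. The sharp lines of [2] are treated in Sect. III C.

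A *control* is a real function $N_0(z,w)$ with $|N_0|\le1$ that is smooth in $w$ and vanishes for $w$ outside a bounded interval. It and its $w$-derivatives are continuous in $z$, apart from finitely many jumps. The input is any Schwartz function. A *solution* is a continuous, piecewise $C^1$ function of $z$ with values in the Schwartz class. We write $O(x^{-\infty})$ for a quantity that is $O(x^{-j})$ for every $j$.

## II. INTEGRABILITY AND EXACT SOLUTION

The tools of this section adapt the inverse scattering and Riemann–Hilbert methods for the Maxwell–Bloch equations [6,7]. We derive them in a form that needs no assumption on the spectrum of the input.

Put $Q=E\sigma^++\bar E\sigma^-$ and $U=i(\lambda\sigma_3+Q)$. We use the following standard facts about the equation $\Phi_t=U\Phi$ with a Schwartz potential [8].

For real $\lambda$, let $\Phi=(\tilde\phi,\phi)\in SU(2)$ be the solution with $\mu=\Phi e^{-i\lambda t\sigma_3}\to I$ as $t\to-\infty$. The $\lambda$-derivatives of $\mu$ are bounded on every half-line $t\le T$. Let $\psi$ be the vector solution with $\psi e^{-i\lambda t}\to(1,0)^T$ as $t\to+\infty$. Then

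$$\psi=a\tilde\phi+b\phi,\qquad |a|^2+|b|^2=1,$$

with smooth $a(\lambda)$ and $b(\lambda)$. The functions $\phi$, $\psi$ and $a=\det(\psi,\phi)$ extend analytically to ${\rm Im}\,\lambda>0$. For large $\lambda$ there, the matrix $\Psi=(\psi/a,\phi)$ satisfies

$$\Psi e^{-i\lambda t\sigma_3}=I+\frac{\Psi_1}{\lambda}+\dots,\qquad E=-2(\Psi_1)_{12},\qquad a=1+\frac1{2i\lambda}\int|E|^2dt+\dots \tag{4}$$

The zeros $\lambda_k$ of $a$ in the upper half-plane are the soliton eigenvalues. At a simple zero $\psi/a$ has residue $c_k\phi$, where the constant $c_k\ne0$ fixes the position and phase of the soliton. Pulses with $b\equiv0$ are the multi-solitons, and for simple zeros they are determined by the pairs $(\lambda_k,c_k)$. For every Schwartz function $r$ there is exactly one Schwartz pulse with $b/a=r$ and with $a\ne0$ in the closed half-plane. We call it the *soliton-free pulse of* $r$.

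The matrix $G=\Phi\sigma_3\Phi^{-1}$ obeys $G_t=[U,G]$, and the solution of the Bloch equations (2), (3) is $N\sigma_3+p\sigma^++\bar p\sigma^-=N_0\,G(w)$. With $t_+=\max(t,0)$, the Volterra equations for the Jost solutions give

$$G=e^{i\lambda t_+\sigma_3}\,\Gamma(t,\lambda)\,e^{-i\lambda t_+\sigma_3}. \tag{5}$$

On bounded $\lambda$-intervals, all $\lambda$-derivatives of $\Gamma$ are bounded uniformly in $t$. Up to errors $O(|t|^{-\infty})$, which persist under $\lambda$-differentiation, $\Gamma$ equals $\sigma_3$ as $t\to-\infty$ and equals

$$\Gamma_\infty=\begin{pmatrix}|a|^2-|b|^2&-2\bar a\bar b\\-2ab&|b|^2-|a|^2\end{pmatrix} \tag{6}$$

as $t\to+\infty$.

Put $n=gN_0$ and $\nu(z,w)=\int_0^z n\,dz'$. Equation (1) is the flatness condition $U_z-V_t+[U,V]=0$ for

$$V=2i\lambda^2\sigma_3+2i\lambda Q+\sigma_3Q_t-i|E|^2\sigma_3+i\int\frac{n\,G(w)}{w-\lambda}\,dw. \tag{7}$$

The integral contributes exactly $\int n[\sigma_3,G]\,dw$ to this condition. As $t\to-\infty$ we have $V\to i\Omega\sigma_3$, where

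$$\Omega=2\lambda^2+\int\frac{n(z,w)}{w-\lambda}\,dw .$$

**Lemma 1.** *Along any solution there is a function $\gamma(z,\lambda)$, analytic for ${\rm Im}\,\lambda>0$ and continuous up to the real axis, such that*

$$a_z=(\gamma+i\Omega)a,\qquad b_z=(\gamma-i\Omega)b,\qquad (c_k)_z=-2i\Omega(\lambda_k)c_k, \tag{8}$$

$$\Psi_z=V\Psi-i\Omega\Psi\sigma_3 . \tag{9}$$

*Real $\lambda$ is approached from above. On the real axis $\Phi$ also obeys (9), with either boundary value of $V$ and $\Omega$. Moreover*

$$\frac{d}{dz}\int|E|^2dt=4\int n\,|b|^2dw. \tag{10}$$

*Proof.* By flatness, $\partial_z-V$ maps solutions of the $t$-equation to solutions. Comparing asymptotics at $t=-\infty$ gives the equation for $\Phi$, and gives $\phi_z=(V+i\Omega)\phi$ in the upper half-plane. There $\psi_z-V\psi$ decays as $t\to+\infty$, so it equals $\gamma\psi$ for a scalar $\gamma$. This identity extends to real $\lambda$ by continuity at fixed $t$.

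Since $V$ is traceless, differentiating $a=\det(\psi,\phi)$ and $b=\det(\tilde\phi,\psi)$ gives the first two equations of (8), and then (9). In particular the zeros of $a$ do not move. At a simple zero $\psi=\beta_k\phi$, where $(\beta_k)_z=(\gamma-i\Omega)\beta_k$, and $c_k=\beta_k/a'(\lambda_k)$. This gives the third equation.

Finally, (1) and (2) give $\frac d{dz}\int|E|^2dt=-2\int g\,(N|_{t=+\infty}-N_0)\,dw$, and $N|_{t=+\infty}=N_0(1-2|b|^2)$ by (6). ∎

Let $P_\pm$ be the orthogonal projections of matrix-valued $L^2(\mathbb R)$ onto the Hardy spaces $H^2_\pm$ of the two half-planes. Integration by parts shows that, for smooth $B$ supported in a fixed bounded interval $K$ and for $\alpha\ge1$,

$$\|P_\mp(Be^{\pm2i\lambda\alpha})\|+\Big|\int Be^{\pm2i\lambda\alpha}d\lambda\Big|\le C_j\,\alpha^{-j}\|B\|_{C^j}. \tag{11}$$

Now let $J(\lambda)$ be smooth and Hermitian, with $\det J=1$, $\kappa^{-1}\le J\le\kappa$, and $J=I$ outside $K$. Consider the Riemann–Hilbert problem

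$$X_+=X_-J,\qquad X_\pm-I\in H^2_\pm . \tag{12}$$

It is equivalent to $P_-((X_--I)J)=-P_-(J-I)$. The operator $f\mapsto P_-(fJ)$ on $H^2_-$ is bounded below by $\kappa^{-1}$, so there is exactly one solution. As usual it is smooth up to the axis and inherits the differentiability of $J$ in parameters. Liouville's theorem gives $\det X=1$ and $X(\bar\lambda)^\dagger=X(\lambda)^{-1}$. At infinity

$$X=I+\frac{X_1}\lambda+\dots,\qquad X_1=-\frac1{2\pi i}\int(X_+-X_-)\,d\lambda .$$

**Lemma 2.** *Let $A_--I\in L^2$, $A_+=A_-J$ and $\omega=\|P_+(A_--I)\|+\|P_-(A_+-I)\|$. Then*

$$\|X_--A_-\|\le\kappa^2\omega,\qquad\Big|X_1+\frac1{2\pi i}\int(A_+-A_-)\,d\lambda\Big|\le C\omega,$$

*where $C$ depends only on $\kappa$ and $K$.*

*Proof.* For $d=X_--A_-$ we have $P_+d=-P_+(A_--I)$ and $P_-(dJ)=-P_-(A_+-I)$. Hence

$$\kappa^{-1}\|d\|^2\le\langle dJ,d\rangle=\langle P_+(dJ),P_+d\rangle+\langle P_-(dJ),P_-d\rangle\le\kappa\,\omega\,\|d\| .$$

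The second quantity in the statement is $\frac1{2\pi}|\int_Kd\,(J-I)\,d\lambda|$, and the Cauchy–Schwarz inequality bounds it. ∎

Let $E^0(z,t)$ be the field in the undoped fiber, that is, the global Schwartz solution of the NLS equation with the same input [9]. A superscript $0$ marks its quantities. Here $\gamma=-2i\lambda^2$, so $a^0$ is constant in $z$ and $b^0(z,\lambda)=b(0,\lambda)e^{-4i\lambda^2z}$.

**Proposition.** *For every input and every control, (1)–(3) have exactly one solution. It is*

$$E=E^0-2(X_1)_{12},\qquad\text{where $X$ solves (12) with }J=\exp(-2\pi\nu\,G^0). \tag{13}$$

*Proof. Uniqueness.* Given a solution, fix $t$ and solve $W_z=VW$ and $W^0_z=V^0W^0$ with $W=W^0=I$ at $z=0$. Then $X=W(W^0)^{-1}$ is analytic off the real axis and continuous up to it. Put $\theta=\int\nu\,(w-\lambda)^{-1}dw$. By Lemma 1,

$$X=\Psi e^{i\theta\sigma_3}(\Psi^0)^{-1}\quad({\rm Im}\,\lambda\ge0,\ |\lambda|\text{ large}),\qquad X_\pm=\Phi e^{i\theta_\pm\sigma_3}(\Phi^0)^{-1}\quad(\lambda\text{ real}).$$

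The first formula and (4) give $X=I+O(1/\lambda)$ and $E=E^0-2(X_1)_{12}$. The lower half-plane follows from $V(\bar\lambda)^\dagger=-V(\lambda)$. The second formula gives the jump in (13), because $\theta_+-\theta_-=2\pi i\nu$. Since (12) has only one solution, $E$ is determined.

*Decay.* Now define $E$ by (13). As $t\to+\infty$, (5) gives $J=e^{i\lambda t\sigma_3}J_\infty e^{-i\lambda t\sigma_3}+O(t^{-\infty})$ with $J_\infty$ positive. Factor

$$J_\infty=(I+\bar\varrho\sigma^-)\Lambda(I+\varrho\sigma^+)$$

with $\Lambda$ positive and diagonal, and let $\Delta$ be the diagonal solution of (12) with jump $\Lambda$. Apply Lemma 2 to $A_-=\Delta_-(I-\bar\varrho e^{-2i\lambda t}\sigma^-)$, for which

$$A_+=\Delta_+(I+\varrho e^{2i\lambda t}\sigma^+)+O(t^{-\infty}).$$

By (11), $(X_1)_{12}=O(t^{-\infty})$. The same argument works as $t\to-\infty$, with $\varrho=0$ and $\Lambda=e^{-2\pi\nu\sigma_3}$, and there it also gives $\|X_--\Delta_-\|\to0$.

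Since $J_t=[U^0,J]$, all $t$-derivatives of $J$, and hence of $X_1$, are bounded. By interpolation all $t$-derivatives of $(X_1)_{12}$ decay rapidly. Thus $E(z,\cdot)$ is Schwartz, uniformly on bounded $z$-intervals.

*The equations.* Put $\hat U=X_tX^{-1}+XU^0X^{-1}$ and $\hat V=X_zX^{-1}+XV^0X^{-1}$. This pair is flat, being a gauge transform of $(U^0,V^0)$. The matrix $\hat U$ has no jump, so by Liouville's theorem $\hat U=i(\lambda\sigma_3+Q^0-[\sigma_3,X_1])=U$.

Therefore $\hat G=X_-G^0X_-^{-1}$ obeys $\hat G_t=[U,\hat G]$. It tends to $\sigma_3$ in $L^1_{\rm loc}(d\lambda)$ as $t\to-\infty$, so $\hat G=G$. From $J_z=[V^0,J]-2\pi nG^0J$ we get $\hat V_+-\hat V_-=-2\pi nG$. Hence

$$\hat V=2i\lambda^2\sigma_3+2i\lambda Q+R+i\int\frac{nG}{w-\lambda}\,dw,$$

with $R$ traceless and independent of $\lambda$. The terms of order $\lambda$ and the diagonal terms of order $1$ in the flatness condition give $R=\sigma_3Q_t-i|E|^2\sigma_3+c(z)\sigma_3$. Here $c=0$, because $X$ becomes diagonal as $t\to-\infty$.

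So $\hat V=V$, and (1) holds. By (5) and (11) the right side of (1) is Schwartz, which gives the required regularity in $z$. At $z=0$ we have $X=I$ and $E=E_{\rm in}$. ∎

## III. CONTROLLING PULSES THROUGH THE INTEGRABLE STRUCTURE

### A. Arbitrary waveforms from a grating in the initial inversion

In this subsection $a$ and $b$ are the scattering coefficients of the input.

**Theorem 1.** *Let $\mathcal I$ be an open interval on which $gab\neq0$. Let $r_e\in C_c^\infty(\mathcal I)$, and let $E_e$ be its soliton-free pulse. Fix a fiber length $Z>0$ with*

$$Z\ge Z_*=\max_{\mathcal I}\frac{|r_e|}{2\pi g|ab|}, \tag{14}$$

*and prepare the whole fiber with the inversion*

$$N_0(w)=\frac1{2\pi Zg(w)}\,{\rm Re}\left[\frac{r_e(w)}{a(w)b(w)}\,e^{4iw^2Z+2iw\tau}\right]. \tag{15}$$

*Then $|N_0|\le1$, and for every $T$, as $\tau\to\infty$,*

$$\sup_{t\le\tau+T}\big|E(Z,t)-E^0(Z,t)-E_e(t-\tau)\big|=O(\tau^{-\infty}). \tag{16}$$

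Thus the input emerges as if the fiber were undoped, and the chosen pulse follows it after a delay $\tau$. Neither pulse has to be weak. For a weak input $a\approx1$, $b$ is a Fourier transform of the field, and (15) becomes the linear prescription of [4].

*Proof.* The bound on $N_0$ is (14). Put $h=r_ee^{4i\lambda^2Z}/(ab)$ and $\zeta=e^{2i\lambda\tau}$, so that $2\pi\nu={\rm Re}(h\zeta)$ at $z=Z$. Since $G^0$ is Hermitian, the jump in (13) factors exactly as

$$J=S^\dagger S,\qquad S=\exp\!\big(-\tfrac12h\zeta G^0\big)=\sum_{k\ge0}\frac{(-h/2)^k}{k!}\,\zeta^k(G^0)^k .$$

Here $(G^0)^2=I$ and $\det S=1$. We may take $\kappa=e^{\max|h|}$, independently of $t$ and $\tau$.

We compare $S$ with $S_e=I+r_ee^{2i\lambda(\tau-t)}\sigma^-$. We claim that, for large $\tau$ and uniformly in $t\le\tau+T$,

$$S-S_e=\sum_\ell B_\ell(\lambda)e^{2i\lambda\alpha_\ell}+O(\tau^{-\infty}),\qquad\alpha_\ell\ge\tau/2,\qquad\sum_\ell\|B_\ell\|_{C^j}\le C_j . \tag{17}$$

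All terms are supported in ${\rm supp}\,r_e$, and the error is measured in the supremum norm.

To prove this, insert (5) into the series for $S-I$. Its terms have frequencies $k\tau$ with $k\ge1$, and $k\tau\pm t_+$ with $k$ odd. The factorials make their amplitudes summable in every $C^j$. Since $t_+\le3\tau/2$, all frequencies are at least $\tau/2$, except possibly that of

$$-\tfrac12h\,\Gamma^0_{21}\,e^{2i\lambda(\tau-t_+)}\sigma^- . \tag{18}$$

If $t\le\tau/2$, both (18) and $S_e-I$ have frequency at least $\tau/2$. If $t>\tau/2$, then (6) gives $\Gamma^0_{21}=-2ab\,e^{-4i\lambda^2Z}+O(\tau^{-\infty})$, so (18) equals $S_e-I+O(\tau^{-\infty})$. This proves (17).

Let $\mu_e$ and $\Psi_e$ belong to the pulse $E_e$, evaluated at time $s=t-\tau\le T$. Put $Y=\Psi_ee^{-i\lambda s\sigma_3}$ in the upper half-plane and $Y(\lambda)=(Y(\bar\lambda)^\dagger)^{-1}$ in the lower one. As $E_e$ is soliton-free, $Y_\pm-I\in H^2_\pm$. The relation $\psi/a=\tilde\phi+r_e\phi$ for this pulse, together with (4), gives

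$$Y_+=\mu_eS_e,\qquad Y_-=\mu_e(S_e^\dagger)^{-1},\qquad E_e(s)=-2(Y_1)_{12}.$$

Apply Lemma 2 to $A_-=\mu_e(S^\dagger)^{-1}$, for which $A_+=\mu_eS$. The inverse of a $2\times2$ matrix of determinant one is its adjugate, which is linear in the entries. Therefore

$$A_+-Y_+=\mu_e(S-S_e),\qquad A_--Y_-=\mu_e\,[{\rm adj}(S-S_e)]^\dagger .$$

The $\lambda$-derivatives of $\mu_e$ are bounded uniformly for $s\le T$. By (17), up to $O(\tau^{-\infty})$, the first difference contains only frequencies $\ge\tau/2$ and the second only frequencies $\le-\tau/2$. By (11), the defect $\omega$ and the integrals of both differences are $O(\tau^{-\infty})$. Lemma 2 now gives $X_1=Y_1+O(\tau^{-\infty})$, and (16) follows from (13). ∎

The pulses $E_e$ are band-limited and carry no solitons. On a half-line this is no restriction.

**Lemma 3.** *Let $\mathcal I$ be any open interval, and let $E_*$ be continuous on $(-\infty,T]$ and tend to zero at $-\infty$. For every $\varepsilon>0$ there is $r_e\in C_c^\infty(\mathcal I)$ with $\sup_{t\le T}|E_e-E_*|<\varepsilon$.*

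*Proof.* We may assume $E_*\in C_c^\infty(\mathbb R)$. For a compactly supported pulse or a soliton-free pulse, put

$$F(x)=\frac1{2\pi}\int\frac ba\,e^{-i\lambda x}d\lambda,$$

with that pulse's own $a$ and $b$. In the first case the path is a horizontal line above all zeros of $a$, and $F$ is smooth and vanishes for large negative $x$. In the second case the path is the real axis.

On $L^2(0,\infty)$ define $f(y)=F(2t-y)$ and $(\mathcal Hu)(y)=\int_0^\infty F(2t-y-y')u(y')\,dy'$. In our conventions the Marchenko equation [8] reads

$$(1+\mathcal H\mathcal H^\dagger)u=f,\qquad\bar E(t)=2iu(0)=2i\Big[F(2t)-\int_0^\infty f\,\mathcal H^\dagger u\,dy\Big]. \tag{19}$$

Let $\mathcal B=C_0\cap L^1$ on $(-\infty,2T]$. For $t\le T$ we have

$$\|\mathcal H\|\le\|F\|_1,\qquad\|f\|_2^2\le\|F\|_1\|F\|_\infty,\qquad\|(1+\mathcal H\mathcal H^\dagger)^{-1}\|\le1 .$$

So (19) is a continuous map from $F\in\mathcal B$ to $E$, with the supremum norm on $(-\infty,T]$. It remains to show that the kernels of the functions $r_e\in C_c^\infty(\mathcal I)$ are dense in $\mathcal B$.

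A continuous functional on $\mathcal B$ is given by a finite measure plus a bounded function, supported in $(-\infty,2T]$. Its Fourier transform is the distributional boundary value of a function analytic in a half-plane. If the functional annihilates all these kernels, that boundary value vanishes on $\mathcal I$, so the analytic function vanishes identically [10]. The functional is then zero, and the Hahn–Banach theorem gives the density. ∎

Call an input *fully controllable* if, for every $T>0$, every continuous $E_*$ on $[-T,T]$ and every $\varepsilon>0$, there are a length $Z$, a delay $\tau$ and a control such that

$$\max_{|s|\le T}|E(Z,\tau+s)-E_*(s)|<\varepsilon . \tag{20}$$

**Theorem 2.** *An input is fully controllable if and only if $gb\not\equiv0$. In that case (20) is achieved in every sufficiently long fiber, for every sufficiently large delay, by a control independent of $z$. Otherwise no control changes the energy $\int|E|^2dt$. In particular, if $g>0$ everywhere, the multi-solitons (including the zero pulse) are the only inputs that are not fully controllable.*

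*Proof.* Suppose $gb\ne0$ on some interval. The analytic function $a$ cannot vanish on an interval, so $gab\ne0$ on a smaller interval $\mathcal I$. Extend $E_*$ continuously to the left with compact support, and choose $r_e$ by Lemma 3 with accuracy $\varepsilon/2$. Take $Z\ge Z_*$ and the control (15). Since $E^0(Z,\tau+s)\to0$ as $\tau\to\infty$, (16) gives (20).

If $gb\equiv0$ at $z=0$, then (8) shows that $gb\equiv0$ for all $z$. By (10) the energy is constant, so targets of large energy cannot be reached. ∎

For example, the input $A_0\,{\rm sech}\,t$ has [11]

$$|b(\lambda)|=\frac{|\sin\pi A_0|}{\cosh\pi\lambda}. \tag{21}$$

It is therefore fully controllable exactly when $A_0$ is not an integer. The target may be a sech pulse of any amplitude and any duration. So the amplification and width control sought in [2] are available for every non-integer $A_0$, however close to $1$.

### B. The shortest fiber near a soliton

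The length (14) grows like $1/|b|$ as the input approaches a soliton. A two-stage control does much better, and is optimal to leading order.

**Theorem 3.** *Let $E_{\rm in}=(1+\delta)\,{\rm sech}\,t$ and $\hat g=\max g$. Fix $E_*$, $T$ and $\varepsilon$ with $\|E_*\|_{L^2(-T,T)}>\sqrt2+\varepsilon\sqrt{2T}$, so that (20) demands more energy than the soliton ${\rm sech}\,t$ carries. Let $L(\delta)$ be the infimum of the lengths for which some control and some delay achieve (20). Then*

$$L(\delta)=(1+o(1))\,\frac{\ln(1/|\delta|)}{2\pi\hat g}\qquad(\delta\to0).$$

*Proof.* For small $\delta\neq0$, (21) shows that $a\ne0$ on the real axis. Put $r=b/a$. Since ${\rm Im}\,\Omega(w+i0)=\pi n(w)$, (8) gives

$$|r(z,w)|=|r(0,w)|\,e^{2\pi\nu(z,w)}. \tag{22}$$

For the lower bound, use $|b|\le|r|$ and $|n|\le\hat g$ in (10). This yields

$$\int|E(Z,t)|^2dt\le2(1+\delta)^2+\pi^{-1}\|r(0,\cdot)\|_2^2\,e^{4\pi\hat gZ}.$$

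By (21), $\|r(0,\cdot)\|_2^2=O(\delta^2)$. Condition (20) forces the left side to exceed $2$ by a fixed amount. Hence $2\pi\hat gZ\ge\ln(1/|\delta|)-C$.

For the upper bound, fix $0<\beta<1$ and a bounded interval $\mathcal I$ on which $g>(1-\beta)\hat g$. Choose $r_e$ by Lemma 3 with accuracy $\varepsilon/2$, independently of $\delta$. Let $\chi\in C_c^\infty(\mathcal I)$ satisfy $0\le\chi\le1$ and $\chi=1$ on ${\rm supp}\,r_e$. Use a first section of fiber with

$$Z_1=\sup_{\mathcal I}\frac{\ln(1/|r(0,w)|)}{2\pi g},\qquad N_0=\chi\,\frac{\ln(1/|r(0,w)|)}{2\pi gZ_1}.$$

Then $0\le N_0\le1$, and (21) gives $2\pi(1-\beta)\hat gZ_1\le\ln(1/|\delta|)+C$. By (22), the output of this section has $|r|=1$, and hence $|ab|=1/2$, on ${\rm supp}\,r_e$.

Apply Theorem 1 with this output as input. It achieves (20) in a second section of length $\max|r_e|/(\pi g)$, which does not depend on $\delta$. Finally let $\beta\to0$. ∎

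### C. Multiple doping and the control of solitons

The grating (15) can be replaced by finitely many dopant species, each with one frequency-independent inversion. Let $\nu$ and $\nu'$ be two profiles with a common bound and support, and let $E$ and $E'$ be the outputs for the same input. Apply Lemma 2 with $A_-=X_-'$, so that $A_+=X_+'+X_-'(J-J')$. Lemma 2 with $A_-=I$ bounds $\|X'_--I\|$, and we obtain

$$\sup_t|E-E'|\le C\max|\nu-\nu'|, \tag{23}$$

where $C$ depends only on the common bound and support.

Now take a fine smooth partition of unity $\chi_1,\dots,\chi_M$ on ${\rm supp}\,N_0$. Give species $j$ the narrow line $g\chi_j$ and the constant inversion $N_0(w_j)$, with $w_j\in{\rm supp}\,\chi_j$. By (23), the target (20) is still achieved once the partition is fine enough. The same estimate shows that the scheme tolerates small errors in the preparation.

For exact solitons we can also treat sharp lines. Replace the integral in (7) by

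$$-i\sum_{j=1}^M\frac{G_j}{\lambda-w_j}\qquad\text{or}\qquad-i\sum_{j=1}^M\frac{G_j}{(\lambda-w_0)^j},$$

where $G_j\to N_0^{(j)}(z)\sigma_3$ as $t\to-\infty$. The first model describes $M$ independent lines with distinct real $w_j$. The second is the constrained hierarchy of [2]. In both,

$$\Omega=2\lambda^2-q(z,\lambda)/D(\lambda),$$

with $D=\prod_j(\lambda-w_j)$ or $D=(\lambda-w_0)^M$. As the $M$ inversions range over the reals, $q$ ranges over all real polynomials of degree less than $M$. The $G_j$ grow at most polynomially in $t$, so the proof of (8) and (9) is unchanged away from the zeros of $D$.

**Theorem 4.** *Let the input be a multi-soliton.*

*(i) In each of the three models, and for every control, the field remains a multi-soliton with the same eigenvalues and the same energy.*

*(ii) Suppose there are $m$ eigenvalues, all simple. Arbitrary shifts of all $m$ positions and $m$ phases, relative to the undoped fiber, can be produced by a broadened line. They can be produced by $M$ sharp lines, or by $M$ levels of the hierarchy, if and only if $M\ge2m$.*

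*Proof.* By (8) and continuity in $\lambda$, $b$ remains zero and the zeros of $a$ remain fixed with their multiplicities. Since $|a|=1$ on the real axis and $a\to1$ at infinity, $a$ is the finite Blaschke product with these zeros. So $a$ is constant in $z$, and by (4) so is the energy. This proves (i).

By (8), the control multiplies $c_k$, relative to the undoped fiber, by

$$\exp\Big(-2i\int\frac{\nu(Z,w)}{w-\lambda_k}\,dw\Big)\qquad\text{or}\qquad\exp\Big(\frac{2i}{D(\lambda_k)}\int_0^Zq(z,\lambda_k)\,dz\Big). \tag{24}$$

In the sharp models these data do yield a solution, by the usual dressing argument. For the multi-soliton with constants $c_k(z)$, the matrix $\Psi_z\Psi^{-1}+i\Omega\Psi\sigma_3\Psi^{-1}$ is rational in $\lambda$. The third equation of (8) removes its poles at $\lambda_k$ and $\bar\lambda_k$. Its principal parts at the zeros of $D$ define the $G_j$, which have the prescribed initial values because $\Psi e^{-i\lambda t\sigma_3}\to I$ as $t\to-\infty$. Its polynomial part is identified as in the Proposition.

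The real and imaginary parts of the functions $(w-\lambda_k)^{-1}$ are linearly independent on any interval. So for a broadened line the $m$ exponents in (24) can take arbitrary complex values. If $M\ge2m$, the same holds in the sharp models: Lagrange interpolation at the $2m$ points $\lambda_k,\bar\lambda_k$, with conjugate values, gives a real polynomial $\int_0^Zq\,dz$ of degree less than $2m$. Spreading the control uniformly over a long enough fiber ensures that all inversions lie in $[-1,1]$.

If $M<2m$, the attainable multipliers lie in a smooth image of $\mathbb R^M$, which has measure zero in $\mathbb C^m$. ∎

Part (i) rests on the classical conservation of eigenvalues, but it limits the proposal of [2]. For one soliton with $\lambda_1=\xi+i\eta$ and one sharp line, (8) and (19) give

$$|E|=2\eta\,{\rm sech}\,2\eta\,(t-t_0(z)),\qquad t_0'(z)=-4\xi-\frac{N_0(z)}{|\lambda_1-w_0|^2}.$$

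This is the tunable speed of [2], in our sign convention. The width regulated there is the extent of the soliton along $z$ at fixed $t$. The amplitude and duration at a given point of the fiber cannot be changed, however many SIT media are added.

## IV. CONCLUDING REMARKS

Control of the NLS–SIT system by the initial inversion is decided by the scattering coefficient $b$ of the input. If $b$ vanishes on the atomic line, the energy is fixed. Solitons can then still be moved, and $2m$ sharp media are necessary and sufficient to place $m$ of them. If $b$ does not vanish there, the explicit profile (15) produces any waveform to any accuracy. For the input $(1+\delta)\,{\rm sech}\,t$ the fiber length needed is logarithmic in $\delta$, with the sharp constant of Theorem 3.

The field after the time $\tau+T$ is not controlled and has to be gated out. Some such restriction is unavoidable. The zeros of $a$ are conserved, and $a$ depends continuously on $E\in L^1$. By Hurwitz's theorem, outputs cannot converge in $L^1(\mathbb R)$, even after translation, to a pulse with an eigenvalue that the input lacks.

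Theorems 1–3 are proved for broadened lines, which may be arbitrarily narrow, and not for exactly sharp ones. The length $Z_*$ may grow without bound as $\varepsilon\to0$. As in the integrable model of [2], loss and relaxation are absent, so in an experiment the delay would have to be short compared with the coherence time of the dopant.
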